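\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
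\newcommand{\cY}{\mathcal{Y}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\oE}{\overline{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Jumping numbers and unloading]{Jumping numbers and unloading in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberich-Carrami\~nana, \`Alvarez Montaner and Dachs-Cadefau showed that, on a surface with a rational singularity, each jumping number of an ideal can be read from the antinef closure of the divisor defining the previous multiplier ideal. We prove their formula for normal pairs of any dimension and with arbitrary singularities, on every log-resolution that carries a relatively ample exceptional divisor. The closure is taken with respect to a numerical effectivity condition, which on surfaces is antinefness. In particular, on a projective log-resolution of a smooth variety, all the supercandidates of Baumers and Dachs-Cadefau are jumping numbers. We also show that antinef divisors can give a wrong answer on $\bC^3$, and that the hypothesis on the log-resolution cannot be omitted.
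\end{abstract}

\maketitle

\section{Introduction}

Let $\fa$ be an ideal on a normal complex variety $X$. Its \emph{multiplier ideals} $\J(\fa^\lambda)$ decrease with $\lambda\geq 0$ and form a discrete chain
$$\J(\fa^{0})\varsupsetneq\J(\fa^{\lambda_1})\varsupsetneq\J(\fa^{\lambda_2})\varsupsetneq\cdots,$$
whose steps take place at the \emph{jumping numbers} $\lambda_1<\lambda_2<\cdots$ (see \cite{ELSV}). They are defined on a log-resolution $\pi:X'\to X$, from the divisor $F=\sum e_iE_i$ of $\fa$ and the relative canonical divisor $K_\pi=\sum k_iE_i$. Every jumping number has the form $(k_i+m)/e_i$ with $m\in\bZ$, and the difficulty is to decide which of these candidates occur.

\vskip 2mm

For surfaces with a rational singularity this was done by Tucker \cite{Tuc}, following Smith-Thompson \cite{ST}. Hyry-J\"arvilehto \cite{HJ} parametrized the jumping numbers on a smooth surface by antinef divisors. Then Alberich-Carrami\~nana, \`Alvarez Montaner and Dachs-Cadefau \cite[Theorem 3.5]{AAD} found a way to avoid candidates altogether: on a surface with a rational singularity, the first jumping number after $\lambda'$ is
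\begin{equation}\label{formula}
\lambda=\min_i\left\{\frac{k_i+1+e_i^{\lambda'}}{e_i}\right\},
\end{equation}
where $\sum e_i^{\lambda'}E_i$ is the antinef closure of $\lfloor\lambda'F-K_\pi\rfloor$. This closure is obtained by \emph{unloading}, which inspects one exceptional curve at a time. Their proof rests on Lipman's correspondence \cite{Lip} between antinef divisors and complete ideals, which is not available for non-rational singularities or in higher dimension.

\vskip 2mm

Baumers and Dachs-Cadefau \cite{BD} extended unloading to smooth varieties of any dimension. They call a divisor $D$ \emph{antieffective} if $\cO_{X'}(-D)$ has a non-zero section on each exceptional prime divisor, and they call \emph{supercandidates} the numbers produced by \eqref{formula} from antieffective closures. They proved that every jumping number is a supercandidate, and they left the converse open \cite[\S4.1]{BD}. The obstacle is that sections on the separate components have no reason to glue, let alone to come from functions on $X$. Thus the output of their algorithm still has to be checked, and they give criteria that do this in many cases. For arbitrary normal surfaces, Koltai-L\'aszl\'o-N\'emethi \cite{KLN} computed the multiplicity of each positive candidate of an $\fm$-primary ideal from the resolution graph.

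\vskip 2mm

Our main result, Theorem \ref{main}, is that \eqref{formula} holds in every dimension, for every ideal and every normal pair $(X,\Delta)$. We only ask that $\pi$ carry a relatively ample exceptional divisor. This is so for all resolutions of surfaces, for all projective resolutions of smooth varieties, and for all resolutions built by Hironaka's method. It follows that supercandidates and jumping numbers are the same thing. The theorem needs less than antieffectivity: it is enough that the restrictions of $-D$ be \emph{numerically} equivalent to effective integral divisors. On a surface this means that $D$ is antinef, so the statement of \cite{AAD} remains true with the word ``rational'' removed. We also determine the set of points where the jump takes place.

\vskip 2mm

The proof uses the ample divisor to order the components of $F$. If the components are added in this order, the passage from one multiplier ideal to the next splits into steps along prime divisors, and vanishing holds at each step. No gluing is then needed. The two devices involved are classical: tie-breaking, and the numerical invariance of the number of sections of an adjoint bundle. Both appear in the proof of Shokurov's non-vanishing theorem (see \cite{Sho}, \cite[Chapter 3]{KM}).

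\vskip 2mm

The paper is organized as follows. Section \ref{prelim} fixes the setting and describes the closures that we use. In Section \ref{sec:main} we prove the main theorem, and we derive an algorithm in which all tests of effectivity are replaced by Riemann-Roch computations.

\vskip 2mm

The last two sections disprove two natural strengthenings of the theorem. In Section \ref{sec:antinef} we construct an antinef divisor over $\bC^3$ for which \eqref{formula} is not a jumping number. In Section \ref{sec:nonpol} we construct a projective log-resolution of a singular threefold pair, with no ample exceptional divisor, on which the formula fails. We do not know whether it can fail on a non-projective log-resolution of a smooth variety.

\section{Preliminaries}\label{prelim}

Let $X$ be a normal affine complex variety of dimension at least two, and let $\Delta$ be an effective $\bQ$-divisor such that $K_X+\Delta$ is $\bQ$-Cartier. If $X$ is a surface we drop the $\bQ$-Cartier condition and use Mumford's numerical pull-back. Let $\fa\subset\cO_X$ be a non-zero proper ideal.

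\vskip 2mm

A \emph{log-resolution} is a proper birational morphism $\pi:X'\to X$ from a smooth variety such that $\fa\cdot\cO_{X'}=\cO_{X'}(-F)$ for a divisor $F$, and such that the exceptional locus is a divisor whose union with $F$ and with the strict transform of $\Delta$ has simple normal crossings. We denote by $E_1,\dots,E_s$ the components of this union, the components of $F$ being $E_1,\dots,E_r$, and we write
$$F=\sum_{i=1}^s e_iE_i,\qquad K_\pi=K_{X'}-\pi^*(K_X+\Delta)=\sum_{i=1}^s k_iE_i .$$
Thus $e_i=0$ for $i>r$. Put $\Lambda=\bigoplus_{i=1}^s\bZ E_i$. For $D\in\Lambda$, let $v_i(D)$ be the coefficient of $E_i$ in $D$ and let $I_D=H^0(X',\cO_{X'}(-D))$. We say that $D$ is \emph{antinef} if $-D$ is $\pi$-nef.

\subsection{Multiplier ideals}
The multiplier ideal of exponent $\lambda\in\bQ_{\geq0}$ is
$$\J(\fa^\lambda)=I_{\lfloor\lambda F-K_\pi\rfloor}.$$
It does not depend on $\pi$ (see \cite[Chapter 9]{Laz}). A number $\lambda>0$ is a \emph{jumping number} if $\J(\fa^{\lambda-\varepsilon})/\J(\fa^\lambda)\neq0$ for all small $\varepsilon>0$. It is a jumping number \emph{at} $x\in X$ if $x$ lies in the support of this quotient.

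\vskip 2mm

We will use the Kawamata-Viehweg vanishing theorem in the following form.

\begin{theorem}\label{KV}\cite[Theorem 1-2-5]{KMM}
Let $f:Y\to Z$ be a projective morphism of varieties over an algebraically closed field of characteristic zero, with $Y$ smooth and $Z$ affine. Let $L$ be an integral divisor such that $L-K_Y-\Theta$ is $f$-ample, where $\Theta$ is a $\bQ$-divisor with simple normal crossings support and coefficients in $[0,1)$. Then $H^q(Y,\cO_Y(L))=0$ for $q>0$.
\end{theorem}

\subsection{Polarized log-resolutions}

\begin{definition}
A log-resolution $\pi$ is \emph{polarized} if there is an exceptional divisor $B_0$ such that $-B_0$ is $\pi$-ample.
\end{definition}

This holds in each of the following cases (see also \cite{KW}):
\begin{itemize}
\item[$\cdot$] $X$ is a surface, since the intersection matrix is negative definite.
\item[$\cdot$] $X$ is $\bQ$-factorial, for instance smooth, and $\pi$ is projective. If $A$ is $\pi$-ample, one takes a multiple of $\pi^*\pi_*A-A$.
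\item[$\cdot$] $\pi$ is a composition of blow-ups with centers of codimension at least two. In particular, polarized log-resolutions always exist.
\end{itemize}

\emph{Until the end of Section \ref{sec:main} we assume that $\pi$ is polarized.} By the negativity lemma \cite[Lemma 3.39]{KM}, $B_0$ is effective. Ampleness is an open condition, so adding small positive multiples of $E_1,\dots,E_r$ to $B_0$ we obtain an effective $\bQ$-divisor $B=\sum b_iE_i$ such that $-B$ is $\pi$-ample and the ratios $b_i/e_i$, $i\leq r$, are distinct. We fix $B$ and number the components of $F$ so that
\begin{equation}\label{order}
\frac{b_1}{e_1}>\frac{b_2}{e_2}>\cdots>\frac{b_r}{e_r}.
\end{equation}

\subsection{Antieffective divisors and unloading}
Let $\oE_i$ be a connected component of the geometric generic fiber of $E_i\to\pi(E_i)$. It is a smooth projective variety over an algebraically closed field of characteristic zero, and by generic smoothness the other $E_j$ cut on it a reduced divisor with simple normal crossings. The components of the fiber are Galois conjugate, so the choice is irrelevant. If $\pi(E_i)$ is a point then $\oE_i=E_i$. If $E_i$ is not exceptional then $\oE_i$ is a point.

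\begin{lemma}\label{fiber}
Let $D,D'\in\Lambda$.
\begin{itemize}
\item[i)] $H^0(E_i,\cO_{E_i}(-D))\neq0$ if and only if $H^0(\oE_i,\cO_{\oE_i}(-D))\neq0$. In this case the support of the $\cO_X$-module $H^0(E_i,\cO_{E_i}(-D))$ is $\pi(E_i)$.
\item[ii)] If $D\leq D'$ and $v_i(D)=v_i(D')$, then $-D|_{\oE_i}$ is linearly equivalent to the sum of $-D'|_{\oE_i}$ and an effective integral divisor.
\end{itemize}
\end{lemma}

\begin{proof}
Since $E_i$ is integral, $H^0(E_i,\cO_{E_i}(-D))$ is a finite torsion-free module over the coordinate ring of $\pi(E_i)$. Now i) follows by flat base change. For ii), note that $D'-D$ is effective and does not contain $E_i$.
\end{proof}

\begin{definition}\label{def:ae}
A divisor $D\in\Lambda$ is \emph{antieffective} (resp.\ \emph{numerically antieffective}) \emph{at} $E_i$ if $-D|_{\oE_i}$ is linearly (resp.\ numerically) equivalent to an effective integral divisor, possibly zero. We omit ``at $E_i$'' when this holds for all $i$.
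\end{definition}

Both conditions are empty at non-exceptional components. By Lemma \ref{fiber}, the first notion is that of \cite[\S3.1]{BD}. On a surface, numerically antieffective is the same as antinef.

\vskip 2mm

\textbf{Unloading procedure:} if $D$ is not (numerically) antieffective at some $E_i$, replace $D$ by $D+E_i$, and repeat.

\vskip 2mm

For antieffective divisors over a smooth variety the next statement is in \cite[\S3.1]{BD}.

\begin{proposition}\label{closure}
For every $D\in\Lambda$ there is a smallest numerically antieffective divisor $\widetilde D\geq D$ and a smallest antieffective divisor $\widehat D\geq D$. They are reached after finitely many steps of the corresponding unloading procedure, and $I_D=I_{\widetilde D}=I_{\widehat D}$.
\end{proposition}

\begin{proof}
For $m\gg0$ the sheaf $\cO_{X'}(-D-mB_0)$ is globally generated, so antieffective divisors above $D$ exist. Let $D'\geq D$ be (numerically) antieffective. If $D$ is not so at $E_i$, then $v_i(D')>v_i(D)$ by Lemma \ref{fiber}, that is, $D'\geq D+E_i$. Hence the procedure stays below every such $D'$, and it stops at the smallest one. At each step $I_D/I_{D+E_i}$ embeds in $H^0(E_i,\cO_{E_i}(-D))=0$.
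\end{proof}

We call $\widetilde D$ and $\widehat D$ the \emph{numerically antieffective closure} and the \emph{antieffective closure} of $D$.

\begin{remark}\label{noLipman}
Distinct closures may define the same ideal, even a multiplier ideal. The minimal resolution of $x^2+y^3+z^{12}=0$ consists of an elliptic $(-1)$-curve $C$, on which $x,y,z$ have orders $6,4,1$, and a rational $(-2)$-curve $E$ meeting $C$ once. The divisors $D=-K_\pi=2C+E$ and $D+E$ are antinef. We have $I_D\subseteq(x,y,z^2)$, and the order of a function along $E$ is at least half its order along $C$. So $x$, $y$ and $z^2$ vanish at least twice along $E$, and $I_D=I_{D+E}$. This is why the argument of \cite{AAD} does not extend.
\end{remark}

\section{An algorithm for jumping numbers in arbitrary dimension}\label{sec:main}

We first split the passage from $\J(\fa^{\lambda-\varepsilon})$ to $\J(\fa^\lambda)$ into steps along prime divisors. Given $\lambda\in\bQ_{>0}$, let $H_\lambda$ be the sum of those $E_i$, $i\leq r$, for which $\lambda e_i-k_i\in\bZ$. For $0\leq i\leq r$ put
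$$N_i=N_i(\lambda)=\lfloor\lambda F-K_\pi\rfloor-\sum_{j>i,\ E_j\leq H_\lambda}E_j .$$
Then $N_0=\lfloor(\lambda-\varepsilon)F-K_\pi\rfloor$ and $N_r=\lfloor\lambda F-K_\pi\rfloor$, so
\begin{equation}\label{chain}
\J(\fa^{\lambda-\varepsilon})=I_{N_0}\supseteq I_{N_1}\supseteq\cdots\supseteq I_{N_r}=\J(\fa^\lambda).
\end{equation}
We have $N_i=N_{i-1}+E_i$ if $E_i\leq H_\lambda$, and $N_i=N_{i-1}$ otherwise. In the first case we set
$$\chi_i(\lambda)=\chi\big(\oE_i,\cO_{\oE_i}(-N_{i-1})\big).$$

\begin{lemma}\label{tie}
If $E_i\leq H_\lambda$, then $-N_i=K_\pi+\Theta+A$, where $A$ is a $\pi$-ample $\bQ$-divisor and $\Theta=\sum_{j\neq i}\theta_jE_j$ with $0\leq\theta_j<1$.
\end{lemma}

\begin{proof}
Let $c=b_i/e_i$. For a small rational $t>0$ put $A=-(\lambda-tc)F-tB$. It is $\pi$-ample because $-F$ is $\pi$-nef and $\lambda-tc>0$. The coefficient of $E_j$ in $-A-K_\pi$ is
$$\lambda e_j-k_j+t(b_j-ce_j).$$
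For $t$ small its round-down is $\lfloor\lambda e_j-k_j\rfloor$, unless $\lambda e_j-k_j\in\bZ$ and $b_j<ce_j$, in which case it is one less. By \eqref{order}, and because $b_j\geq0=e_j$ for $j>r$, the inequality $b_j<ce_j$ means that $i<j\leq r$. Therefore $\lfloor-A-K_\pi\rfloor=N_i$. Let $\Theta$ be the fractional part of $-A-K_\pi$. It does not contain $E_i$, since $b_i=ce_i$ and $\lambda e_i-k_i\in\bZ$.
\end{proof}

\begin{proposition}\label{step}
Assume that $E_i\leq H_\lambda$. Then:
\begin{itemize}
\item[i)] $I_{N_{i-1}}/I_{N_i}\cong H^0(E_i,\cO_{E_i}(-N_{i-1}))$.
\item[ii)] $h^0(\oE_i,\cL)=\chi_i(\lambda)$ for every line bundle $\cL$ on $\oE_i$ that is numerically equivalent to $-N_{i-1}|_{\oE_i}$.
\end{itemize}
In particular $\chi_i(\lambda)\geq0$. The module $I_{N_{i-1}}/I_{N_i}$ is zero if $\chi_i(\lambda)=0$, and its support is $\pi(E_i)$ otherwise.
\end{proposition}

\begin{proof}
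The divisors $K_\pi$ and $K_{X'}$ differ by a pull-back from $X$. So Lemma \ref{tie} and Theorem \ref{KV} give $H^1(X',\cO_{X'}(-N_i))=0$, and i) follows from the exact sequence
$$0\to\cO_{X'}(-N_i)\to\cO_{X'}(-N_{i-1})\to\cO_{E_i}(-N_{i-1})\to0.$$
Since $-N_{i-1}=-N_i+E_i$, adjunction gives
$$\cL\equiv K_{\oE_i}+\Theta|_{\oE_i}+A|_{\oE_i}.$$
By Theorem \ref{KV}, applied to $\oE_i$ over a point, $h^0(\oE_i,\cL)=\chi(\oE_i,\cL)$. By the Hirzebruch-Riemann-Roch theorem this number depends only on the numerical class of $\cL$. This proves ii). The last assertions follow from Lemma \ref{fiber}.
\end{proof}

Next we compare the chain \eqref{chain} with an arbitrary divisor. Let $D=\sum d_iE_i\in\Lambda$ satisfy $D\geq\lfloor-K_\pi\rfloor$, that is, $k_i+1+d_i>0$ for all $i$. As in \cite{HJ} and \cite[\S5]{AAD}, put
$$\lambda_D=\min_{1\leq i\leq r}\left\{\frac{k_i+1+d_i}{e_i}\right\}>0,$$
and let $G_D$ be the sum of the components where the minimum is attained. For $c\geq0$ the definition gives
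\begin{equation}\label{below}
\lfloor cF-K_\pi\rfloor\leq D\quad\Longleftrightarrow\quad c<\lambda_D .
\end{equation}
The \emph{first component} of $G_D$ is the one of smallest index.

\begin{lemma}\label{first}
Let $\lambda=\lambda_D$ and let $E_i$ be the first component of $G_D$. Then $E_i\leq H_\lambda$, $N_{i-1}\leq D$ and $v_i(N_{i-1})=v_i(D)$.
\end{lemma}

\begin{proof}
If $E_j\leq G_D$, then $\lambda e_j-k_j=d_j+1$. Hence $E_j\leq H_\lambda$, and since $j\geq i$ we get $v_j(N_{i-1})=d_j$. For every other $j\leq s$ we have $\lambda e_j-k_j<d_j+1$, so $v_j(N_{i-1})\leq\lfloor\lambda e_j-k_j\rfloor\leq d_j$.
\end{proof}

\begin{proposition}\label{param}
Let $D\geq\lfloor-K_\pi\rfloor$ be numerically antieffective. Then $\chi_i(\lambda_D)>0$ for the first component $E_i$ of $G_D$, and $\lambda_D$ is a jumping number at every point of $\pi(G_D)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{first} and \ref{fiber}, $-N_{i-1}|_{\oE_i}$ is numerically equivalent to an effective integral divisor $\Gamma$. Proposition \ref{step} gives $\chi_i(\lambda_D)=h^0(\oE_i,\cO(\Gamma))>0$. By \eqref{chain}, $\lambda_D$ is a jumping number at every point of $\pi(E_i)$.

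Now let $x\in\pi(G_D)$. Replace $X$ by an affine neighborhood of $x$ that misses every $\pi(E_j)$ not containing $x$. The varieties $\oE_j$ of the remaining components do not change, so $D$ is still numerically antieffective. Some component of $G_D$ remains, so $\lambda_D$ does not change either. The image of the new first component contains $x$, and the previous paragraph applies.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $(X,\Delta)$ be a normal pair of any dimension as in Section \ref{prelim}, let $\fa\subset\cO_X$ be a non-zero proper ideal, and let $\pi$ be a polarized log-resolution. Given $\lambda'\in\bQ_{\geq0}$, let $D=\sum e_i^{\lambda'}E_i$ be either the numerically antieffective closure or the antieffective closure of $\lfloor\lambda'F-K_\pi\rfloor$. Then
$$\lambda=\min_{1\leq i\leq r}\left\{\frac{k_i+1+e_i^{\lambda'}}{e_i}\right\}$$
is the smallest jumping number greater than $\lambda'$. Moreover $\J(\fa^\lambda)=I_{D+G_D}$, and the set of points at which $\lambda$ is a jumping number is exactly $\pi(G_D)$.
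\end{theorem}

\begin{proof}
We have $D\geq\lfloor\lambda'F-K_\pi\rfloor\geq\lfloor-K_\pi\rfloor$ and $\lambda=\lambda_D$. By \eqref{below}, $\lambda'<\lambda$, and for $\lambda'\leq c<\lambda$ we have
$$\lfloor\lambda'F-K_\pi\rfloor\leq\lfloor cF-K_\pi\rfloor\leq D.$$
The outer divisors define the same ideal by Proposition \ref{closure}, so $\J(\fa^c)=\J(\fa^{\lambda'})=I_D$. Thus there is no jumping number strictly between $\lambda'$ and $\lambda$. By Proposition \ref{param}, $\lambda$ is a jumping number at every point of $\pi(G_D)$.

The coefficientwise maximum of $D$ and $\lfloor\lambda F-K_\pi\rfloor$ is $D+G_D$. Hence $I_{D+G_D}=I_D\cap\J(\fa^\lambda)=\J(\fa^\lambda)$. In particular $\J(\fa^\lambda)$ and $I_D$ agree outside $\pi(G_D)$.
\end{proof}

The theorem also applies to the local ring $\cO_{X,O}$ of a point. Indeed, a polarized log-resolution over $\cO_{X,O}$ extends to an affine neighborhood of $O$, which we may shrink until $O\in\pi(E_i)$ for all $i$. Then $O\in\pi(G_D)$. Starting from the log-canonical threshold and applying the theorem repeatedly, we obtain the converse left open in \cite{BD}.

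\begin{corollary}\label{super}
Let $\fa$ be a non-zero proper ideal in the local ring of a smooth complex variety. On any projective log-resolution, the supercandidates of $\fa$ are exactly its jumping numbers.
\end{corollary}

In dimension two every log-resolution is polarized and $\widetilde D$ is the antinef closure of $D$. So \cite[Theorem 3.5]{AAD} holds with no hypothesis on the singularity.

\begin{corollary}\label{surface}
Let $\fa$ be a non-zero proper ideal in the local ring of a normal complex surface. On any log-resolution, formula \eqref{formula}, applied to the antinef closure of $\lfloor\lambda'F-K_\pi\rfloor$, gives the smallest jumping number greater than $\lambda'$.
\end{corollary}

It is known that multiplicities of jumping numbers can be written as Euler characteristics on a reducible divisor (see \cite{Bud}, \cite{Pan}). The chain \eqref{chain} splits them into non-negative terms, each computed on a smooth variety.

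\begin{corollary}\label{mult}
A number $\lambda\in\bQ_{>0}$ is a jumping number at $x$ if and only if $\chi_i(\lambda)\neq0$ for some $E_i\leq H_\lambda$ with $x\in\pi(E_i)$. If $\fa$ is primary to a maximal ideal and $\lambda'$, $\lambda$, $D$ are as in Theorem \ref{main}, then
$$\dim_\bC\J(\fa^{\lambda'})/\J(\fa^\lambda)=\sum_{E_i\leq G_D}\chi_i(\lambda).$$
All the terms are non-negative, and the first one is positive.
\end{corollary}

\begin{proof}
By \eqref{chain} and Propositions \ref{step} and \ref{param}, it only remains to see that $\chi_i(\lambda)\neq0$ implies $E_i\leq G_D$. An element of $I_{N_{i-1}}\setminus I_{N_i}$ has order $\lambda e_i-k_i-1$ along $E_i$, and it belongs to $I_{N_0}=I_D$. Hence $k_i+1+v_i(D)\leq\lambda e_i$, which means that $E_i\leq G_D$.
\end{proof}

Deciding whether a divisor class is effective can be hard, even on a blow-up of $\bP^2$. The following algorithm never has to do so. It only needs the integers $\chi_i(\lambda)$, which are intersection numbers by Riemann-Roch.

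\begin{algorithm}\label{alg} (Next jumping number)

\noindent\texttt{Input:} A polarized log-resolution, ordered as in \eqref{order}, and $\lambda'\in\bQ_{\geq0}$.

\noindent\texttt{Output:} The smallest jumping number greater than $\lambda'$.

\noindent Set $D=\lfloor\lambda'F-K_\pi\rfloor$ and repeat the following steps.
\begin{itemize}
\item[1.] (Optional.) Add to $D$ any $E_j$ at which $D$ is known not to be antieffective, for instance because $-D$ has negative degree on a family of irreducible curves covering $\oE_j$.
\item[2.] Let $E_i$ be the first component of $G_D$. If $\chi_i(\lambda_D)\neq0$, return $\lambda_D$. Otherwise replace $D$ by $D+E_i$.
\end{itemize}
\end{algorithm}

\begin{proposition}
Algorithm \ref{alg} terminates and its output is correct.
\end{proposition}

\begin{proof}
If $\chi_i(\lambda_D)=0$ in step 2, then $N_{i-1}$ is not antieffective at $E_i$ by Proposition \ref{step}. Neither is $D$, by Lemmas \ref{first} and \ref{fiber}. So every change of $D$ is an unloading step. By Proposition \ref{closure} there are finitely many of them, and $I_D=\J(\fa^{\lambda'})$ throughout. When the algorithm stops, $\lambda_D$ is a jumping number by Corollary \ref{mult}. By \eqref{below}, $\lambda_D>\lambda'$ and there is no jumping number in between.
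\end{proof}

\begin{example}\label{planes}
Let $f$ be the product of four general linear forms on $\bC^3$. Let $\fb$ be the ideal of the six lines where two of them vanish, which is generated by four cubics, and let $\fa=f\cdot\fb$. Blow up the origin and then the six lines. Let $E$ be the divisor over the origin, $L$ the sum of the divisors over the lines, and $P$ the sum of the strict transforms of the planes. Then $E$ is the blow-up of $\bP^2$ at six points and
$$F=7E+3L+P,\qquad K_\pi=2E+L.$$
For $\lambda'=\frac23$ we start with $D=2E+L$, so $\lambda_D=\frac57$ and $G_D=H_{5/7}=E$. The class $-D|_E$ is that of the conics through the six points, and its Euler characteristic is $6-6=0$. We pass to $3E+L$, which gives $\frac67$ and the cubics through the six points, with Euler characteristic $10-6=4$. So the jumping number after $\frac23$ is $\frac67$.

The divisor $2(2E+L)$ is antieffective, since it is the exceptional part of the divisor of $f$. Hence Theorem \ref{main} would be false if effective $\bQ$-divisors were allowed in Definition \ref{def:ae}.
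\end{example}

\section{Antinef divisors on smooth threefolds}\label{sec:antinef}

On a normal surface, Proposition \ref{param} says that $\lambda_D$ is a jumping number for every antinef divisor $D\geq\lfloor-K_\pi\rfloor$. Equivalently, the jumping number after $\lambda'$ is the least value of $\lambda_D$ over the antinef divisors $D\geq\lfloor\lambda'F-K_\pi\rfloor$. This statement makes sense in any dimension, and it would be the most literal extension of \cite{AAD}. We show that it is false.

\begin{theorem}\label{antinef}
There exist a principal ideal on $\bC^3$, a projective log-resolution and an effective exceptional antinef divisor $D$ such that $\lambda_D$ is not a jumping number.
\end{theorem}

The example is a cone over the surface of the next lemma. We start from the sextic with nine cusps, which Chen-Chen-Zhang \cite{CCZ} used to produce an adjoint divisor without sections on a K3 surface (see also \cite{Xie}). Here we need a rational surface, and an adjoint divisor that lies above a nef \emph{integral} divisor.

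\begin{lemma}\label{surf}
There exist a smooth projective surface $S$, a birational morphism $\sigma:S\to\bP^2$, integral divisors $L$, $A$ and a $\bQ$-divisor $\Theta$ on $S$ such that:
\begin{itemize}
\item[i)] The support of $\Theta$ has simple normal crossings and contains every $\sigma$-exceptional curve, and the non-zero coefficients of $\Theta$ lie in $\frac1{26}\bZ\cap(0,1)$.
\item[ii)] $L\equiv K_S+\Theta$ and $H^0(S,\cO_S(L))=0$.
\item[iii)] $A$ is effective and $\sigma$-exceptional, and $L-A$ is nef.
\end{itemize}
\end{lemma}

\begin{proof}
The dual curve $C_0$ of a smooth plane cubic is an irreducible sextic whose singularities are nine ordinary cusps $p_0,\dots,p_8$. Let $T_0$ be the tangent line at $p_0$. It is dual to a flex of the cubic, and four tangent lines of the cubic pass through a flex. So $T_0$ meets $C_0$ at $p_0$, with multiplicity $3$, and transversally at three smooth points.

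Let $S_0\to\bP^2$ be the minimal embedded resolution of $C_0$, let $h$ be the pull-back of a line, and let $C$, $T$ be the strict transforms of $C_0$, $T_0$. Over $p_j$ there are curves $U_j,V_j,W_j$ of self-intersections $-3,-2,-1$, and $W_j$ meets $U_j$, $V_j$ and $C$. All these curves, together with $T$, have simple normal crossings. We have
\begin{gather*}
K_{S_0}\sim-3h+\sum_{j=0}^8(U_j+2V_j+4W_j),\qquad C\sim6h-\sum_{j=0}^8(2U_j+3V_j+6W_j),\\
T\sim h-U_0-2V_0-3W_0.
\end{gather*}
Put $M_j=U_j+V_j+2W_j$. The lines through $p_0$ define a fibration $S_0\to\bP^1$ with fiber class $\Phi=h-M_0$. Define $\Theta_0$ by
$$26\,\Theta_0=22C+11T+16U_0+23V_0+9W_0+\sum_{j=1}^8(18U_j+14V_j+2W_j).$$
Substituting the classes above, we find
\begin{equation}\label{KTheta}
K_{S_0}+\Theta_0\equiv2h+\tfrac12\Phi-\sum_{j=0}^8W_j .
\end{equation}

Let $S_1\to S_0$ be the base change by a double cover $\bP^1\to\bP^1$ branched at two general points. Let $S\to S_1$ be the blow-up of one point $q$ lying over $C\cap T$, with exceptional curve $\Xi$. Write $\psi:S\to S_0$ for the composition, and $\Phi'$ for a fiber of the induced fibration of $S$, so that $\psi^*\Phi\sim2\Phi'$. We set
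\begin{gather*}
\Theta=\psi^*\Theta_0-\Xi,\qquad L=\psi^*\Big(2h+\Phi-\sum_{j=0}^8W_j\Big)+\Phi',\\
A=\psi^*\Big(V_0+\sum_{j=1}^8(U_j+V_j+W_j)\Big).
\end{gather*}
The surface $S_0$ maps onto the blow-up $\bF_1$ of $\bP^2$ at $p_0$, so $S_1$ maps birationally onto $\bF_2$. This map is an isomorphism near $q$, and the image of $q$ is not on the negative section. The elementary transformation at that point leads to $\bF_1$, and contracting the negative section we obtain $\sigma:S\to\bP^2$. The $\sigma$-exceptional curves are the components of the preimages of $U_j,V_j,W_j$, $0\leq j\leq8$, and one of the two copies of $T$.

\vskip 2mm

i) The support of $\Theta$ has simple normal crossings because the branch fibers are general. The coefficient of $\Xi$ is $\frac{22+11}{26}-1=\frac7{26}$, and the other coefficients are those of $\Theta_0$.

\vskip 2mm

ii) We have $K_S\sim\psi^*(K_{S_0}+\Phi)+\Xi$, so \eqref{KTheta} gives $K_S+\Theta\equiv L$. The direct image of $\cO_{\bP^1}(1)$ under the double cover is $\cO_{\bP^1}^{\oplus2}$. Hence $\psi_*\cO_S(\Phi')\cong\cO_{S_0}^{\oplus2}$ and
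$$H^0(S,L)\cong H^0\Big(S_0,\,3h-U_0-V_0-3W_0-\sum_{j=1}^8W_j\Big)^{\oplus2}.$$
A non-zero section would give a plane cubic through all the cusps, with order at least $3$ along $W_0$. Its intersection multiplicity with $C_0$ would be at least $3$ at $p_0$ and at least $2$ at the other eight cusps. As $19>18$, this contradicts B\'ezout's theorem.

\vskip 2mm

iii) The divisor $A$ is effective and $\sigma$-exceptional. Put $R=2h-V_0-W_0-\sum_{j=1}^8M_j$. Then $2(L-A)\sim\psi^*(2R+3\Phi)$, and
$$2R+3\Phi\sim C+T+W_0+\sum_{j=1}^8(V_j+2W_j).$$
All the components on the right except $C$ lie in fibers. So it suffices to check that $2R+3\Phi$ is non-negative on $C$, and that $R$ is non-negative on the components of the fibers. From $R\cdot C=-5$ and $\Phi\cdot C=4$ we get $(2R+3\Phi)\cdot C=2$. The degree of $R$ is $1$ on $T$, $V_0$ and $U_j$, and it is $0$ on $W_0$, $V_j$ and $W_j$, for $j\geq1$. Any other component of a fiber is the strict transform of a line through $p_0$ different from $T_0$. On it $R$ has degree $2-m$, where $m$ is the number of further cusps on the line, and $m\leq2$ by B\'ezout's theorem.
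\end{proof}

\begin{proof}[Proof of Theorem \ref{antinef}]
Let $h'$ be the pull-back of a line by $\sigma$, and write $L\sim nh'-Z$ with $n\in\bZ$ and $Z$ integral and $\sigma$-exceptional. The plane curve $\Gamma=26\,\sigma_*\Theta$ has degree $26(n+3)$. If $K_\sigma$ is the relative canonical divisor of $\sigma$, then
$$\tfrac1{26}\sigma^*\Gamma-K_\sigma=Z+\Theta,$$
because the difference of the two sides is $\sigma$-exceptional and numerically trivial.

Let $\fa$ be generated by a homogeneous equation of $\Gamma$. Let $p:X'\to S$ be the total space of $\cO_S(-h')$, with zero section $E\cong S$. It maps onto the blow-up of $\bC^3$ at the origin, and by Lemma \ref{surf} i) the composition $\pi:X'\to\bC^3$ is a projective log-resolution of $\fa$. We have $F=26(n+3)E+p^*\sigma^*\Gamma$ and $K_\pi=2E+p^*K_\sigma$. For $\lambda=\frac1{26}$ this gives
$$\lambda F-K_\pi=(n+1)E+p^*(Z+\Theta).$$
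Every component of $F$ other than $E$ lies over a component of $\Theta$, so $H_\lambda=E$. Thus $\J(\fa^{\lambda-\varepsilon})/\J(\fa^\lambda)$ embeds in $H^0(E,\cO_E(-nE-p^*Z))=H^0(S,L)=0$, and $\lambda$ is not a jumping number.

The divisor $D=nE+p^*(Z+A)$ is exceptional, and $-D\sim p^*(L-A)$ is $\pi$-nef. Hence $D$ is antinef, and it is effective by the negativity lemma. All the coefficients of
$$\lambda F-K_\pi-D=E+p^*(\Theta-A)$$
are at most $1$, with equality at $E$. This says that $\lambda_D=\lambda$.
\end{proof}

Taking products with affine spaces gives examples in every dimension at least three.

\section{Log-resolutions that are not polarized}\label{sec:nonpol}

Jumping numbers do not depend on the log-resolution, so one could expect the polarization to be only a convenience of our proof. In fact it cannot be replaced by the projectivity of $\pi$.

\begin{theorem}\label{nonpol}
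There exist a log-canonical threefold pair $(X,\Delta)$, with $X$ smooth outside a point $O$, and a projective log-resolution of the maximal ideal $\fm$ of $O$ with the following property. For $\lambda'=0$ and either closure, formula \eqref{formula} gives $\lambda=1$, but $1$ is not a jumping number of $\fm$.
\end{theorem}

The exceptional divisor will be the special fiber of a degeneration of elliptic ruled surfaces, up to blowing up some points.

\begin{lemma}\label{degen}
There exist a smooth threefold $\cY$, projective over a smooth affine curve $T$, a function $t$ on $T$, a smooth divisor $\Sigma\subset\cY$ and a globally generated line bundle $M$ with the following properties.
\begin{itemize}
\item[i)] The divisor $\cY_0$ of $t$ is a connected reduced fiber with components $V_a$, $W_a$, for $a\in\bZ/6$. The divisor $\cY_0+\Sigma$ has simple normal crossings, and $K_\cY+\Sigma\sim0$.
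\item[ii)] The $W_a$ are disjoint planes with normal bundle $\cO(-2)$, and $\Sigma\cap W_a$ is a line. The complete curves on which $M$ has degree zero are the curves $\gamma_a=V_{a-1}\cap V_{a+1}$ and those contained in some $W_a$. The other double curves of $\cY_0$ are the $V_a\cap V_{a+1}$.
\item[iii)] $M-\Sigma-\sum_bW_b$ has a non-zero section on each component of $\cY_0$.
\item[iv)] $H^0(\cY_0,M-\Sigma)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take an elliptic surface $\mathcal C\to T$ whose only singular fiber is a reduced cycle of six $(-2)$-curves $C_a$. After an \'etale base change and shrinking $T$, this fiber is the divisor of a function $t$, every $C_a$ is met by a section, and $K_{\mathcal C}\sim0$. So there are line bundles $\cL_0$, $\cL_1$ such that $\cL_e$ has degree $1$ on $C_a$ if $a\equiv e\pmod 2$, and degree $0$ otherwise. They are globally generated, since on each fiber they are pulled back from $\cO(1)$ on a plane cubic and have no $H^1$.

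Let $\mathcal P=\bP(\cL_0\oplus\cL_1)$, let $M=\cO_{\mathcal P}(1)$, and let $\Sigma$ be the sum of the two coordinate sections. Then $M$ is globally generated and $K_{\mathcal P}+\Sigma\sim0$. The surface $P_a$ over $C_a$ is isomorphic to $\bF_1$, and $M$ maps it onto $\bP^2$. The divisor $\Sigma$ cuts on it the $(-1)$-curve $\ell_a$ and a line $h_a$. The curves $\ell_a$ are pairwise disjoint, with normal bundle $\cO(-1)\oplus\cO(-2)$, and $\ell_{a\pm1}$ meets $P_a$ transversally at a point of $h_a$. A multiple of $M$ defines a birational morphism $\mathcal P\to\mathcal Z$ over $T$ that contracts exactly the $\ell_a$.

Blow up the six curves $\ell_a$. The exceptional divisor over $\ell_a$ is isomorphic to $\bF_1$. Its $(-1)$-curve is its intersection with the strict transform of $P_a$, and it meets the strict transforms of $P_{a-1}$ and $P_{a+1}$ transversally at distinct points. This curve has normal bundle $\cO(-1)^{\oplus2}$ and spans an extremal ray over $\mathcal Z$. Let $\cY$ be obtained by the Atiyah flops of these six curves. It is smooth and projective over $\mathcal Z$. Let $V_a$ be the strict transform of $P_a$, let $W_a$ be that of the exceptional divisor over $\ell_a$, and keep the names $\Sigma$ and $M$.

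The flop at $a$ separates $V_a$ from $W_a$ and contracts the $(-1)$-curve in each of them. The flopped curve is $\gamma_a=V_{a-1}\cap V_{a+1}$, and it meets $V_a$ and $W_a$ transversally at the images of the contracted curves. The blow-ups have their centers in $\Sigma$, so the relation $K+\Sigma\sim0$ is preserved. The plane $W_a$ meets each of $V_{a-1}$, $V_{a+1}$ and $\Sigma$ in a line, and it meets no other component. Its normal bundle is $\cO(-2)$ because $\cY_0\sim0$. The positive-dimensional fibers of $\cY\to\mathcal Z$ are the sets $W_a\cup\gamma_a$. This gives i) and ii).

On $W_a$ the bundle in iii) is $\cO(1)$. The surface $V_a$ is obtained from $\bP^2$ by blowing up points lying over the line $h_a$, and $M|_{V_a}$ is the class of the total transform of $h_a$. The divisor $\Sigma+\sum_bW_b$ cuts on $V_a$ a reduced curve contained in this total transform. This gives iii).

Finally, consider a section of $M$ on $\cY_0$ that vanishes on $\Sigma\cap\cY_0$. The bundle $M$ is trivial on the connected set $W_a\cup\gamma_a$, which meets $\Sigma$, so the section vanishes there. On $V_a$ it is therefore a linear form that vanishes on $h_a$ and at the point $V_a\cap\gamma_a$, which is not on $h_a$. Hence it is zero.
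\end{proof}

\begin{proof}[Proof of Theorem \ref{nonpol}]
Sections of $M$ are functions on the total space of $M^{-1}$. Let $u$ be a general section, and let $Y$ be the hypersurface $t=u$ in that total space. In a local trivialization with fiber coordinate $\xi$, its equation is $t=u\xi$. The zero section cuts on $Y$ a Cartier divisor isomorphic to $\cY_0$, whose ideal sheaf is the pull-back of $M$ and is generated by the sections of $M$.

By Bertini's theorem the divisor of $u$ is transversal to all the strata of $\cY_0+\Sigma$, and it misses the sets $W_a\cup\gamma_a$. So $Y$ is smooth except for nodes $xy=u\xi$, located on the curves $V_a\cap V_{a+1}$ of the zero section and away from $\Sigma$. Blowing up the Weil divisor $V_0+V_2+V_4$ gives a projective small resolution $X'\to Y$. Let $F$ and $\Sigma'$ be the pull-backs to $X'$ of the zero section and of $\Sigma$. Then $F+\Sigma'$ is reduced with simple normal crossings, and $F\to\cY_0$ just blows up some points of $V_0$, $V_2$, $V_4$. We keep the names of the components. By adjunction and Lemma \ref{degen} i),
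$$K_{X'}+F+\Sigma'\sim0.$$

Finitely many sections generating $M$ define a projective morphism $X'\to T\times\bC^N$. Let $\pi:X'\to X$ be its Stein factorization, so $X$ is normal and affine. Over $W_a\cup\gamma_a$ we have $t=0$ and $u\neq0$, hence $\xi=0$. By Lemma \ref{degen} ii), every complete curve of $X'$ therefore lies in $F$. So $\pi$ contracts $F$ to a point $O$ and is an isomorphism elsewhere. Since $F$ is reduced and $\cO_{X'}(-F)$ is globally generated, $\fm\cdot\cO_{X'}=\cO_{X'}(-F)$. Put $\Delta=\pi_*\Sigma'$. Then $K_X+\Delta\sim0$ and $K_\pi=-F-\Sigma'$. Thus $(X,\Delta)$ is log-canonical, and $\pi$ is a projective log-resolution of $\fm$.

The restriction of $-(F+\Sigma')$ to each $W_a$ is $\cO(-1)$, so unloading $\lfloor-K_\pi\rfloor=F+\Sigma'$ leads to
$$D=F+\Sigma'+\sum_aW_a.$$
By Lemma \ref{degen} iii), $D$ is antieffective. So it is the closure of $\lfloor-K_\pi\rfloor$ in both senses. Every component of $F$ has $k_i=-1$ and $e_i=1$, hence $\lambda_D=1$.

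On the other hand $\J(\fm^{1-\varepsilon})=I_{F+\Sigma'}$ and $\J(\fm^{1})=I_{2F+\Sigma'}$. Both divisors are pulled back from Cartier divisors on the normal variety $Y$. Computing on $Y$, the quotient of the two ideals embeds in $H^0(\cY_0,M-\Sigma)$, which is zero by Lemma \ref{degen} iv). So $1$ is not a jumping number.
\end{proof}

\begin{remark}
One can see directly that this log-resolution is not polarized. If $l_a$ is a line in $W_a$, the effective curve $\sum_a(2\gamma_a+l_a)$ has intersection number zero with every exceptional divisor.
\end{remark}

\end{document}
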